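\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ancient flows on one side of a quadratic cone]{Rigidity of ancient mean curvature flow on one side of a minimal quadratic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth, properly embedded ancient mean curvature flow which is asymptotic to an $O(n)\times O(m)$ symmetric minimal quadratic cone, $n+m\ge 10$, and stays on one side of it is a static leaf of the Hardt--Simon foliation. This gives a short proof of both the unique asymptotics theorem and the uniqueness theorem of J.~Park, and removes mean convexity from the latter. The proof compares the parameter of the foliation with three explicit polynomials and applies the Harnack inequality once.
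\end{abstract}

\keywords{Mean curvature flow, ancient flow, Hardt--Simon foliation, maximum principle}
\maketitle
\tableofcontents

\section{Introduction}

A family of hypersurfaces $M_t\subset\R^{d+1}$ moves by mean curvature if its position vector satisfies $(\partial_tX)^\perp=\vec H$. Solutions that exist for all negative times are called ancient. They appear as blowup limits at singularities, and a natural way to classify them is to fix the tangent flow at infinity.

When this tangent flow is a round cylinder, a long series of works, among them \cite{ADS,CHH,CHHW,BL}, has led to a classification. When it is a smooth asymptotically conical shrinker, the flows lying on one side of it were classified in \cite{CCMS}. Minimal cones are a different kind of model, since they are singular at the vertex. They do occur as tangent flows at finite time singularities \cite{Vel,Sto}, and uniqueness of such tangent flows is studied in \cite{FH}. Ancient flows asymptotic to a quadratic cone were first investigated by Park \cite{Park}, whose setting we now describe.

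Fix $n,m\ge2$ with $d+1=n+m\ge10$, write $X=(x,y)\in\R^n\times\R^m$, and put
\[
\Sigma=\{(n-1)|y|^2=(m-1)|x|^2\},\qquad U=\{(n-1)|y|^2>(m-1)|x|^2\}.
\]
The side $U$ of the cone $\Sigma$ is foliated by the Hardt--Simon leaves $\Sigma^+_c=c\,\Sigma^+_1$, $c>0$, which are smooth minimal hypersurfaces. We study smooth, properly embedded mean curvature flows $(M_t)_{t<0}$ under two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Along every sequence $T\to\infty$, the flows $(T^{-1/2}M_{Ts})_{s<0}$ converge as integral Brakke flows to the static cone $\Sigma$ with multiplicity one.
\item\label{A2} $M_t\subset\overline U$ for all $t<0$.
\end{enumerate}
The other side of $\Sigma$ is covered by exchanging $n$ and $m$.

Park proved that such flows have unique asymptotics \cite[Theorem 1.1]{Park}, and that the mean convex ones are static leaves \cite[Theorem 1.3]{Park}. He conjectured that mean convexity is unnecessary \cite[Remark 1.4]{Park}. We prove this stronger statement directly.

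\begin{theorem}\label{main}
Let $(M_t)_{t<0}$ be a smooth, properly embedded mean curvature flow satisfying \ref{A1} and \ref{A2}. Then there is $\mu>0$ such that $M_t=\Sigma^+_\mu$ for all $t<0$.
\end{theorem}

The asymptotics of the rescaled flow $\tilde M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ can then be read off from those of a single leaf. Set
\[
\alpha=\frac{-(d-2)+\sqrt{d^2-8d+8}}2\in(-2,-1).
\]

\begin{corollary}\label{cor}
Under the same assumptions there are $c,r_0>0$ and $p=p(n,m)>0$ with the following properties. The hypersurface $\tilde M_\tau\setminus B(0,r_0e^{\tau/2})$ is the normal graph of a function $u_\tau$ over a subset of $\Sigma$ containing $\Sigma\setminus B(0,2r_0e^{\tau/2})$. For all $k\in\mathbf N$ and $0<r<R<\infty$,
\[
\big\|u_\tau-ce^{\frac{1-\alpha}2\tau}|X|^\alpha\big\|_{C^k(\Sigma\cap(B(0,R)\setminus B(0,r)))}=O\big(e^{\frac{(1-\alpha)(1+p)}2\tau}\big)\quad\text{as }\tau\to-\infty .
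\]
\end{corollary}

Let us outline the argument. Define the \emph{leaf function} $\lambda:U\to(0,\infty)$ by $X\in\Sigma^+_{\lambda(X)}$. We have to show that $\lambda$ is constant on the flow. The main observation (proposition \ref{touch}) is that, when tested against functions of $|X|^2$ and $t$, it behaves like a solution of a heat equation in a \emph{positive} number of dimensions, up to a quadratic term of known sign. This holds whatever the tangent plane of $M_t$ is, so we never need to understand the geometry of the flow near the vertex.

Let $\mu$ be the infimum of $\lambda$ over the flow. A quadratic polynomial in $(|X|^2,t)$, used as a lower barrier, shows that the minimum of $\lambda$ over an annulus $|X|\sim\sqrt{|t|}$ tends to $\mu$ as $t\to-\infty$. The flow is a graph over $\Sigma$ on such annuli, so by the Harnack inequality the maximum tends to $\mu$ too. Two upper barriers, linear in $(|X|^2,t)$, then give $\lambda\le\mu$ everywhere.

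The proof in \cite{Park} uses two families of self-shrinkers, a graphical radius estimate, an inner outer estimate, spectral analysis with the Merle--Zaag lemma, and two linear Liouville theorems. None of these is needed here, and we use no result of \cite{Park}. We do keep its division of spacetime into inner, parabolic and outer regions, and our two linear barriers do the job of its two families of shrinkers. Measuring the distance to a leaf by trapping between other leaves comes from the theory of minimal hypersurfaces; see Edelen--Spolaor \cite{ESp} and Edelen--Sz\'ekelyhidi \cite{ESz}. The elliptic counterparts of theorem \ref{main} are due to Hardt--Simon \cite{HS} and, for cylindrical cones, to Simon \cite{Sim} and Edelen--Sz\'ekelyhidi \cite{ESz}. Subtracting the infimum and applying a Harnack inequality is the classical route to Liouville theorems. Invariant region arguments for the profile curve of a leaf go back to Bombieri--De Giorgi--Giusti \cite{BDG}.

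Section \ref{prelim} states the three classical results we use and introduces the leaf function. Section \ref{maxsec} proves the maximum principle for $\lambda$. Section \ref{parsec} treats the parabolic region, and section \ref{uniqsec} proves theorem \ref{main} and corollary \ref{cor}. Section \ref{odesec}, which is independent of the flow, proves an elementary bound for the profile curve.

\section{Preliminaries}\label{prelim}

\subsection{Smooth flows}
As usual, a smooth, properly embedded flow is a smooth family of embeddings of a manifold without boundary whose track $\M=\{(X,t):X\in M_t\}$ is properly embedded in $\R^{d+1}\times(-\infty,0)$. We write $\nabla$ and $\Delta$ for the gradient and Laplacian of $M_t$, $D$ for the Euclidean derivative, and $X^\top$ for the tangential part of $X$. For an ambient function $\Phi(X,t)$,
\begin{equation}\label{heat}
(\partial_t-\Delta)\Phi=\Phi_t-\tr_{TM_t}D^2\Phi ,
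\end{equation}
where $\partial_t$ is the derivative along the normal motion and $\Phi_t$ is the partial derivative.

\begin{theorem}[Local regularity \cite{Bra,Whi}]\label{reg}
Suppose that smooth, properly embedded flows converge as Brakke flows to a limit which is smooth and has multiplicity one in an open subset of spacetime. Then the convergence is smooth, with one sheet, on compact subsets of that set.
\end{theorem}

\begin{theorem}[Harnack inequality \cite{KS}, {\cite[Chapter VII]{Lie}}]\label{harnack}
Let $V$ be a connected, relatively compact open subset of $\Sigma\setminus\{0\}$, and let $K\subset V$ be compact. Suppose that $w\ge0$ is a smooth solution of
\begin{equation}\label{linear}
\partial_sw=a^{ij}\nabla_i\nabla_jw+b^i\nabla_iw+cw
\end{equation}
on $V\times(-3,-\frac12)$, where the eigenvalues of $(a^{ij})$ lie in $[\Lambda^{-1},\Lambda]$ and $|b|+|c|\le\Lambda$. Then
\[
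\max_Kw(\cdot,-2)\le C(V,K,\Lambda)\min_Kw(\cdot,-1).
\]
\end{theorem}

Normal graphs over $\Sigma\setminus\{0\}$ move by mean curvature when their graph functions solve a quasilinear parabolic equation. Subtracting, we see that the difference of two graph functions solves an equation of the form \eqref{linear}. On a fixed compact annulus, $\Lambda$ is uniform as long as both functions are small in $C^2$.

\begin{lemma}\label{inside}
If \ref{A2} holds, then $M_t\subset U$ for all $t<0$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{inside}]
If $0\in M_t$, the hyperplane $T_0M_t$ lies in the closed cone $\overline U$. But every hyperplane contains a nonzero vector of $\R^n\times\{0\}$, and no such vector is in $\overline U$. Hence $0\notin M_t$. Near any other point of $M_t\cap\Sigma$, the flow is the graph of a nonnegative solution of \eqref{linear} that vanishes at this point. By the strong maximum principle, $M_t\cap\Sigma$ is open in the connected set $\Sigma\setminus\{0\}$. It is also closed. So if it were nonempty, the closed set $M_t$ would contain $\Sigma\setminus\{0\}$, and therefore $0$.
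\end{proof}

\subsection{The Hardt--Simon foliation}
Let $\nu_\Sigma$ be the unit normal of $\Sigma\setminus\{0\}$ pointing into $U$, and let $r=|X|$. The following is contained in \cite{HS} and \cite[Proposition 2.7]{SS}. For this formulation see \cite[Section 2]{ESp} and \cite[Section 2.1]{ESz}.

\begin{theorem}\label{foliation}
There is a smooth, connected, properly embedded, $O(n)\times O(m)$ invariant minimal hypersurface $\Sigma^+_1\subset U$ that meets each ray from the origin in $U$ exactly once, and transversally. We scale it to contain $\{0\}\times\mathbf S^{m-1}$. There are $R_0,c_0,\gamma>0$, depending only on $n,m$, such that $\Sigma_1^+\setminus B(0,R_0)$ is the normal graph of a function $\psi_1(r)$ over a subset of $\Sigma$ containing $\Sigma\setminus B(0,2R_0)$, and
\[
\frac{d^k}{dr^k}\big(\psi_1-c_0r^\alpha\big)=O(r^{\alpha-\gamma-k})\quad\text{as }r\to\infty,\qquad k=0,1,2,\dots
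\]
\end{theorem}

The graph function of $\Sigma^+_c$ is $\psi_c(r)=c\psi_1(r/c)$, and we set $\psi_0=0$. On each compact annulus of $\Sigma\setminus\{0\}$, and for each $k$,
\begin{equation}\label{asym}
\psi_c=c_0c^{1-\alpha}r^\alpha+O(c^{1-\alpha+\gamma})\quad\text{in }C^k\text{ as }c\to0 .
\end{equation}

\subsection{The leaf function}
Write $|x|=r\cos\varphi$ and $|y|=r\sin\varphi$. Then $U=\{\varphi_0<\varphi\le\frac\pi2\}$, where $\tan^2\varphi_0=\frac{m-1}{n-1}$. By theorem \ref{foliation}, the leaf function is smooth on $U$ and has the form
\[
\lambda=rF(\varphi),\qquad F>0,\quad F(\tfrac\pi2)=1,\quad F'(\tfrac\pi2)=0 .
\]
On $(\varphi_0,\frac\pi2)$ define
\begin{equation}\label{defs}
v=\frac{F'}F,\qquad h=(n-1)\tan\varphi-(m-1)\cot\varphi>0,\qquad \beta=d-1-hv .
\end{equation}

At a point of $U$ with $x\ne0$, let $\Pi$ be the plane spanned by $(x,0)$ and $(0,y)$, with polar frame $e_r,e_\varphi$. Then $D\lambda=F(e_r+ve_\varphi)$, and $D^2\lambda$ preserves the splitting $\Pi\oplus\Pi^\perp$. On $\Pi$ it equals $r^{-1}(F+F'')\,e_\varphi\otimes e_\varphi$. On $\Pi^\perp$ its eigenvalues are
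\begin{equation}\label{eigen}
\frac Fr(1-v\tan\varphi)\quad(n-1\text{ times}),\qquad \frac Fr(1+v\cot\varphi)\quad(m-1\text{ times}),
\end{equation}
and their sum is $\beta F/r$. The leaves are minimal, so $D^2\lambda$ has zero trace on their tangent spaces. The unit vector $e\in\Pi$ tangent to a leaf has $\langle e,e_\varphi\rangle^2=(1+v^2)^{-1}$. Therefore $F+F''=-\beta(1+v^2)F$, that is,
\begin{equation}\label{ode}
v'=-(1+\beta)(1+v^2).
\end{equation}
It follows that for \emph{every} unit vector $e\in\Pi$,
\begin{equation}\label{trace}
-\tr_{\Pi^\perp\oplus\R e}D^2\lambda=\frac{\beta F}r\Big((1+v^2)\langle e,e_\varphi\rangle^2-1\Big).
\end{equation}

As $\varphi\to\frac\pi2$ we have $v\tan\varphi\to-v'(\frac\pi2)$. So $\beta$ extends continuously to $\frac\pi2$, and \eqref{defs} and \eqref{ode} give $\beta=d-1-(n-1)(1+\beta)$ there. Thus
\begin{equation}\label{tip}
\beta(\tfrac\pi2)=\frac{m-1}n=\frac dn-1 .
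\end{equation}
Passing to the limit in the formulas above, the eigenvalues of $D^2\lambda$ at a point with $x=0$ are $0$ (in the direction $X$), $-\beta/r$ ($n$ times) and $1/r$ ($m-1$ times). Their sum is zero.

The next lemma is proved in section \ref{odesec}.

\begin{lemma}\label{beta}
There is $\kappa=\kappa(n,m)\in(0,1]$ such that $0<\beta<\frac{d-\kappa}2$ on $(\varphi_0,\frac\pi2]$.
\end{lemma}

In particular $v>0$ on $(\varphi_0,\frac\pi2)$, so $F$ is increasing and
\begin{equation}\label{growth}
0<\lambda\le r\quad\text{on }U .
\end{equation}
Both $r$ and $\varphi$ increase along a normal ray of $\Sigma$, hence so does $\lambda$. Consequently, for $z\in\Sigma\setminus\{0\}$ and for $u>0$ and $c\ge0$ small compared with $|z|$,
\begin{equation}\label{order}
\lambda(z+u\nu_\Sigma(z))-c\quad\text{has the same sign as}\quad u-\psi_c(|z|).
\end{equation}

\section{Maximum principle for the leaf function}\label{maxsec}

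From here through section \ref{uniqsec}, $\M$ is a flow as in theorem \ref{main}. By lemma \ref{inside}, $\lambda$ is a smooth positive function on $\M$. Put $\xi=|X|^2$. Local extrema at $(X,t)\in\M$ are understood relative to nearby points of $\M$ at times $\le t$.

\begin{proposition}\label{touch}
Let $g=g(\xi,t)$ be smooth. If $\lambda-g$ has a local minimum at $(X,t)\in\M$, then at this point, for some $N\in[\kappa,d]$,
\begin{equation}\label{min}
g_t\ge2Ng_\xi+4|X^\top|^2g_{\xi\xi}.
\end{equation}
If it has a local maximum, then for some $N\in[\kappa,d]$,
\begin{equation}\label{max}
g_t\le2Ng_\xi+4|X^\top|^2g_{\xi\xi}+\frac{2d\,\xi g_\xi^2}\lambda .
\end{equation}
\end{proposition}

\begin{proof}[Proof of proposition \ref{touch}]
In both cases $\nabla\lambda=2g_\xi X^\top$ at the point. We claim that this implies
\begin{equation}\label{claim}
(\partial_t-\Delta)\lambda=-4bg_\xi+E\quad\text{with}\quad0\le b\le\frac{d-\kappa}2,\quad0\le E\le\frac{2d\,\xi g_\xi^2}\lambda .
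\end{equation}
Granting this and setting $N=d-2b$, we get from \eqref{heat} that
\[
(\partial_t-\Delta)(\lambda-g)=-g_t+2Ng_\xi+4|X^\top|^2g_{\xi\xi}+E .
\]
The left side is nonpositive at a minimum and nonnegative at a maximum, and the proposition follows.

To prove \eqref{claim}, suppose first that $x\ne0$. Let $\sigma=2g_\xi r/F=2g_\xi\xi/\lambda$. The vector
\[
D\lambda-2g_\xi X=F\big((1-\sigma)e_r+ve_\varphi\big)\in\Pi
\]
is normal to $M_t$, and it is nonzero because $v>0$. Hence $T_XM_t=\Pi^\perp\oplus\R e$, where the unit vector $e\in\Pi$ satisfies $v\langle e,e_\varphi\rangle=(\sigma-1)\langle e,e_r\rangle$. With $\omega=\langle e,e_r\rangle^2\in[0,1]$, we obtain
\[
(1+v^2)\langle e,e_\varphi\rangle^2=1-\omega+(\sigma-1)^2\omega .
\]
By \eqref{heat} and \eqref{trace},
\[
(\partial_t-\Delta)\lambda=\frac{\beta F}r\,\omega(\sigma^2-2\sigma)=-4\beta\omega\,g_\xi+4\beta\omega\,\frac{\xi g_\xi^2}\lambda .
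\]
In view of lemma \ref{beta}, this is \eqref{claim} with $b=\beta\omega$.

Now suppose that $x=0$, so that $\lambda=r$ and $D\lambda=X/r$. Let $\nu$ be a unit normal of $M_t$. The eigenvalues listed after \eqref{tip} show that
\[
(\partial_t-\Delta)\lambda=D^2\lambda(\nu,\nu)\in[-\beta/r,\,1/r].
\]
If $X^\top=0$, this quantity vanishes and we take $b=E=0$. Otherwise $2g_\xi=1/r$, and we take $b=\beta/2$ and $E=D^2\lambda(\nu,\nu)+\beta/r$. Then \eqref{tip} gives
\[
0\le E\le\frac d{nr}\le\frac d{2r}=\frac{2d\,\xi g_\xi^2}\lambda .\qedhere
\]
\end{proof}

\section{Unique asymptotics in the parabolic region}\label{parsec}

In this section we show that $\lambda$ has a limit on the parabolic annuli as $t\to-\infty$. Set
\[
\mu=\inf_\M\lambda\ge0,\qquad\delta=\frac{\kappa^2}{12d},\qquad A_t=\{X\in M_t:\delta|t|\le\xi\le|t|/\delta\}.
\]
The sets $A_t$ are compact, and by \ref{A1} they are nonempty for $|t|$ large.

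\begin{lemma}\label{lower}
$\min_{A_t}\lambda\to\mu$ as $t\to-\infty$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lower}]
Fix $(X_0,t_0)\in\M$. For large $T>|t_0|$ let $\theta(T)=\min_{A_{-T}}\lambda-\mu\ge0$, and define
\[
P=\xi^2+6d\,\xi t+\kappa t^2,\qquad g=\mu+\frac{\theta(T)}{9d^2T^2}\Big(\frac\kappa2T^2-P\Big).
\]
We claim that $\lambda\ge g$ on $\M\cap\{-T\le t\le t_0\}$. We may assume $\theta(T)>0$. At time $-T$,
\[
\frac\kappa2T^2-P=\xi(6dT-\xi)-\frac\kappa2T^2 .
\]
This is at most $9d^2T^2$, and it is negative unless $\delta T\le\xi\le T/\delta$. So $\lambda\ge g$ on $M_{-T}$. Also $g<\mu\le\lambda$ when $\xi$ is large, uniformly for $t\in[-T,t_0]$. If the claim fails, $\lambda-g$ therefore attains a negative minimum at a time $t>-T$. There \eqref{min} gives $P_t\le2NP_\xi+8\xi$, which reads
\[
(6d-4N-8)\,\xi+(12dN-2\kappa)\,|t|\le0 .
\]
Both coefficients are positive, since $\kappa\le N\le d$ and $d>4$. This contradiction proves the claim.

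Evaluate the claim at $(X_0,t_0)$. Since $P(|X_0|^2,t_0)/T^2\to0$, we find
\[
\limsup_{T\to\infty}\theta(T)\le\frac{18d^2}\kappa\big(\lambda(X_0)-\mu\big).
\]
The infimum of the right side over $(X_0,t_0)\in\M$ is zero.
\end{proof}

\begin{proposition}\label{middle}
$\max_{A_t}\lambda\to\mu$ as $t\to-\infty$.
\end{proposition}

\begin{proof}[Proof of proposition \ref{middle}]
Let
\[
V=\Sigma\cap\{\delta/4<r^2<4/\delta\},\qquad K=\Sigma\cap\{\delta/2\le r^2\le2/\delta\}.
\]
The set $V$ is connected because $n,m\ge2$. By \ref{A1} and theorem \ref{reg}, for large $T$ the flow $T^{-1/2}M_{Ts}$, $s\in[-3,-\frac12]$, contains the normal graph of a function $u^T(\cdot,s)$ over $V$, and $u^T\to0$ smoothly. Moreover, $T^{-1/2}A_{-T}$ and $T^{-1/2}A_{-2T}$ lie in the graphs over $K$ at $s=-1$ and $s=-2$ respectively.

The same rescaling takes $\Sigma^+_c$ to $\Sigma^+_{c/\sqrt T}$. Define
\[
w^T=T^{\frac{1-\alpha}2}\big(u^T-\psi_{\mu/\sqrt T}\big).
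\]
Since $\lambda\ge\mu$, \eqref{order} gives $w^T\ge0$. Both $u^T$ and $\psi_{\mu/\sqrt T}$ are graph functions of mean curvature flows and tend to zero smoothly. So theorem \ref{harnack} applies to $w^T$, with a constant independent of $T$. By \eqref{asym}, for each fixed $c>\mu$,
\begin{equation}\label{gap}
T^{\frac{1-\alpha}2}\big(\psi_{c/\sqrt T}-\psi_{\mu/\sqrt T}\big)\longrightarrow c_0\big(c^{1-\alpha}-\mu^{1-\alpha}\big)r^\alpha>0\quad\text{uniformly on }K .
\end{equation}

Let $c>\mu$. By lemma \ref{lower} and \eqref{order}, for large $T$ we have $u^T(\cdot,-1)<\psi_{c/\sqrt T}$ somewhere on $K$. Using \eqref{gap} and then letting $c\downarrow\mu$, we get $\min_Kw^T(\cdot,-1)\to0$. The Harnack inequality yields $\max_Kw^T(\cdot,-2)\to0$. By \eqref{gap} again, for each $c>\mu$ and all large $T$ we have $u^T(\cdot,-2)<\psi_{c/\sqrt T}$ everywhere on $K$. By \eqref{order}, this gives $\lambda<c$ on $A_{-2T}$.
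\end{proof}

\section{Uniqueness of one-sided flows}\label{uniqsec}

It remains to carry the upper bound from the parabolic annuli to the whole flow. Since $\lambda\le r$, barriers that are linear in $(\xi,t)$ grow fast enough for this purpose.

\begin{proposition}\label{upper}
Let $\eta,T>0$, and suppose that $\lambda\le\eta$ on $A_t$ for all $t\le-T$. Then $\lambda\le\eta$ on $\M$.
\end{proposition}

\begin{proof}[Proof of proposition \ref{upper}]
We begin with the inner region $\Omega_1=\M\cap\{t\le-T,\ \xi\le\delta|t|\}$. For $\epsilon>0$ let
\[
g=\eta+\epsilon(\kappa|t|-\xi).
\]
On $\Omega_1$ we have $g\ge\eta+\epsilon\kappa|t|/2$, whereas $\lambda\le\sqrt{\delta|t|}$ by \eqref{growth}. So $\Omega_1\cap\{\lambda\ge g\}$ is compact. By hypothesis, it contains no point with $\xi=\delta|t|$. If $\lambda>g$ somewhere in $\Omega_1$, then $\lambda-g$ has a positive local maximum in $\Omega_1$. There $\lambda>\epsilon\kappa|t|/2$, and \eqref{max}, divided by $\epsilon$, gives
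\[
-\kappa\le-2N+\frac{2d\,\epsilon\xi}\lambda\le-2\kappa+\frac{4d\delta}\kappa=-\frac53\kappa ,
\]
which is false. Thus $\lambda\le g$ on $\Omega_1$. Letting $\epsilon\to0$ and using the hypothesis, we obtain
\begin{equation}\label{known}
\lambda\le\eta\quad\text{on }\M\cap\{t\le-T,\ \xi\le|t|/\delta\}.
\end{equation}

For the rest of the flow, fix $t_0\in(-T,0)$ and let
\[
\Omega_2=\M\cap\{t\le t_0\}\cap\big(\{t\ge-T\}\cup\{\xi\ge|t|/\delta\}\big),\qquad g=\eta+\epsilon\big(\xi+6d(t+T)\big).
\]
Since $6d\delta\le\frac12$, on $\Omega_2$ we have $g\ge\eta+\epsilon\xi/2$. We also have $\lambda\le\sqrt\xi$ and $|t|\le\max(T,\delta\xi)$ there. So $\Omega_2\cap\{\lambda\ge g\}$ is compact. Suppose that $\lambda-g$ has a positive maximum over $\Omega_2$. The maximum point lies outside the closed set in \eqref{known}, so it is a local maximum on $\M$. There $\lambda>\epsilon\xi/2$, and \eqref{max} gives
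\[
6d\le2N+\frac{2d\,\epsilon\xi}\lambda<2d+4d ,
\]
which is again false. Hence $\lambda\le g$ on $\Omega_2$. Now let $\epsilon\to0$ and $t_0\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{middle}, every $\eta>\mu$ satisfies the hypothesis of proposition \ref{upper} for some $T$. Therefore $\lambda\equiv\mu$ on $\M$, and in particular $\mu>0$. Each $M_t$ is thus a nonempty, open and closed subset of the connected hypersurface $\Sigma^+_\mu$, so it equals $\Sigma^+_\mu$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
By theorem \ref{main}, $\tilde M_\tau=\Sigma^+_{\mu e^{\tau/2}}$. Theorem \ref{foliation} and \eqref{asym} give the result with $u_\tau=\psi_{\mu e^{\tau/2}}$, $r_0=\mu R_0$, $c=c_0\mu^{1-\alpha}$ and $p=\gamma/(1-\alpha)$.
\end{proof}

\section{Analysis of the profile curve}\label{odesec}

In this section we prove lemma \ref{beta}, using only \eqref{defs}, \eqref{ode} and \eqref{tip}.

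\begin{proof}[Proof of lemma \ref{beta}]
Put $Y=hv=d-1-\beta$. Differentiating and using \eqref{ode}, we find
\begin{equation}\label{betaode}
h\beta'=(1+\beta)(Y^2+h^2)-Yh'\quad\text{on }(\varphi_0,\tfrac\pi2).
\end{equation}
Direct differentiation of $h$ gives
\begin{equation}\label{hprime}
h'=d-1+(n-1)\tan^2\varphi+(m-1)\cot^2\varphi=2(d-1)+h(\tan\varphi-\cot\varphi).
\end{equation}
By \eqref{tip}, $0<\beta(\frac\pi2)\le\frac{d-2}2$. We follow $\beta$ as $\varphi$ decreases from $\frac\pi2$. It suffices to find $\kappa\in(0,1]$ such that $\beta'<0$ wherever $\beta=0$, and $\beta'>0$ wherever $\beta=\frac{d-\kappa}2$. For then $\beta$ cannot reach either value for a first time.

Where $\beta=0$ we have $Y=d-1$. By the first expression in \eqref{hprime},
\[
h^2<(n-1)^2\tan^2\varphi+(m-1)^2\cot^2\varphi\le(d-1)\big(h'-(d-1)\big).
\]
So \eqref{betaode} gives $h\beta'=(d-1)^2+h^2-(d-1)h'<0$.

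For the upper bound, note that $\cot\varphi<\sqrt{(n-1)/(m-1)}$. Hence
\[
\tan\varphi=\frac{h+(m-1)\cot\varphi}{n-1}\le\frac h{n-1}+\sqrt{\frac{m-1}{n-1}}\le h+\sqrt{d-2}.
\]
The second expression in \eqref{hprime} now yields $h'\le2(d-1)+h^2+\sqrt{d-2}\,h$. Wherever $Y\ge0$, it follows from \eqref{betaode} that
\[
h\beta'\ge Q_\beta(h):=(1+\beta-Y)h^2-Y\sqrt{d-2}\,h+Y\big((1+\beta)Y-2(d-1)\big).
\]
For $\beta=\frac d2$ we have $Y=\frac{d-2}2$ and
\[
Q_{d/2}(h)=2h^2-Y\sqrt{d-2}\,h+\frac Y4(d^2-8d+4).
\]
The discriminant of this quadratic is $-\frac Y2(3d^2-28d+12)$, which is negative because $d\ge9$. The coefficients of $Q_\beta$ depend continuously on $\beta$. So for some small $\kappa\in(0,1]$, the polynomial $Q_{(d-\kappa)/2}$ is positive on $\R$. Thus $\beta'>0$ wherever $\beta=\frac{d-\kappa}2$.
\end{proof}

\begin{remark}
The proof of theorem \ref{main} also covers the Simons cone $n=m=4$ in $\R^8$. Theorem \ref{foliation} holds for it with $\alpha=-2$ (see \cite[Section 2]{ESp}), and only the upper bound in lemma \ref{beta} has to be checked again. Here $\beta(\frac\pi2)=\frac34$ and $h'=12+h^2/3$. Where $\beta=3$, \eqref{betaode} gives $h\beta'=3h^2>0$. So the lemma holds with $\kappa=1$.
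\end{remark}

\end{document}
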